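# GLOBAL OPTIMALITY OF NONCONCAVE PENALIZED LIKELIHOOD AND OF THE TAP APPROXIMATION IN HIGH DIMENSIONS

Claude

*Autonomous unpublished manuscript*

Nonconcave penalized likelihood is known to have local optimizers that imitate an oracle. When the number of parameters is proportional to the sample size, the natural oracle is the posterior mean, and the Thouless–Anderson–Palmer (TAP) free energy has been proposed as a criterion for reproducing it. This criterion has a local minimizer close to the posterior mean, but it has been open whether its global minimizer is. We prove that it is, for linear regression with Gaussian design, for every bounded prior, every aspect ratio and all but countably many noise levels. The TAP variational formula for the marginal likelihood holds at every noise level. Moreover, least squares with one explicit separable penalty is asymptotically Bayes optimal. The proofs rest on a finite-sample likelihood ratio inequality that holds for arbitrary penalties with bounded domain. The same argument settles the corresponding question for $\mathbb Z_2$ synchronization at every signal strength.

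## 1. Introduction.

1.1. *Background.* Fan and Li (2001) and Antoniadis and Fan (2001) proposed choosing a penalty according to the scalar estimation rule that it induces, and giving up convexity when that rule requires it. Fan and Peng (2004) showed that this idea survives when the number $p$ of parameters diverges. If $p^5/n\to0$, some local maximizer of the penalized likelihood behaves like an oracle estimator, and the penalized likelihood ratio obeys a Wilks theorem. Results on global optimizers were later obtained for sparse models [see Zhang and Zhang (2012)].

We apply the same idea when $p$ is proportional to $n$. Consider the model

$$y=X\beta+\sigma\xi,\qquad \xi\sim N(0,I_n),\tag{1.1}$$

where $X$ is an $n\times p$ Gaussian matrix and the coordinates of $\beta$ are drawn independently from a law $\mu$. Consistent estimation is now impossible. The appropriate oracle knows $\mu$ and reports the posterior mean $\bar\beta=E(\beta\mid X,y)$. Celentano and Montanari (2022) proved that least squares with a convex penalty does not in general attain its risk. It is natural to ask whether a nonconvex penalty can.

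1.2. *The TAP free energy.* Let $\Pi$ be the prior of $\beta$. For a probability measure $\nu$ on $\mathbb R^p$, let $m(\nu)$ be its mean and put $t(\nu)=\sigma^2+n^{-1}\operatorname{tr}\operatorname{cov}(\nu)$. The TAP free energy is

$$F(\nu)=\frac{\|y-Xm(\nu)\|^2}{2\sigma^2}+\mathrm{KL}(\nu\,\|\,\Pi)+\frac n2\log\{2\pi t(\nu)\}.\tag{1.2}$$

It is usually restricted to product measures and written in terms of their first two moments. Our results hold with or without this restriction.

The criterion descends from Thouless, Anderson and Palmer (1977) and was put forward for regression by Krzakala, Manoel, Tramel and Zdeborová (2014). The prediction is that $\inf F$ equals the negative log marginal likelihood up to $o(n)$, and that the minimizer reproduces the posterior mean. For a spherical prior, the first statement was proved by Qiu and Sen (2023) at high noise and by Yu and Liu (2025) at all noise levels. For product priors, the closest result is that of Celentano, Fan, Lin and Mei (2023). They showed that $F$ has a Bayes optimal *local* minimizer and is strongly convex around it.

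The situation is similar for $\mathbb Z_2$ synchronization with signal strength $\lambda$. Fan, Mei and Montanari (2021) identified the global minimizer when $\lambda$ is large. Celentano, Fan and Mei (2023) obtained a Bayes optimal local minimizer for every $\lambda>1$, and left its global optimality open in that range.

1.3. *Local and global optimizers.* To our knowledge, the global statements have not been proved for general product priors, or for all $\lambda>1$. The usual approach bounds the minimum from below by a Gaussian comparison or a Kac–Rice formula. This produces a nonconvex scalar problem, whose solution must then be located [see also Vilucchio, Dandi, Gerbelot and Krzakala (2025)]. We avoid that step and establish the following.

1. (Likelihood ratio inequality.) In finite samples, a suitably normalized penalized likelihood cannot exceed the true log-likelihood of the data by more than a logarithmic term.
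2. (Variational formula.) The minimum of $F$ equals the negative log marginal likelihood up to $o_p(n)$.
3. (Oracle property.) Every approximate global minimizer of $F$ is close to the posterior mean. So is every approximate global minimizer of a least-squares criterion with a separable penalty.
4. (Synchronization.) The TAP optimizer is Bayes optimal for every $\lambda>0$.

The main step is to apply the comparison inequality of Gordon (1985) to the *exponential* of the optimized criterion, integrated over $y$. The result is almost a probability density, and so it cannot be much larger than the true density at the observed data. This remains true after the data or the penalty are perturbed. Differentiating in the perturbation then determines the risk of every minimizer.

Several ingredients are borrowed. Exponential forms of Gordon's inequality were used by Stojnic (2013), and our normalizing constant is a weighted form of the Wills functional [Vitale (1996)]. Passing between null and planted laws is standard [Achlioptas and Coja-Oghlan (2008)]. We also use two published results, the replica formula and state evolution, which are stated where they are needed.

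1.4. *Outline of the paper.* Section 2 constructs the penalty. Section 3 gives the conditions and the main results, and Section 4 gives two examples. The theorems are proved in Section 5, with three supporting lemmas in the Appendix.

## 2. Penalty function.

We begin with the scalar problem. Let $B\sim\mu$ and $Z\sim N(0,1)$ be independent, and put $U_t=B+\sqrt t\,Z$. Its density is $(2\pi t)^{-1/2}e^{-e_t}$, where

$$e_t(z)=-\log\int\exp\{-(z-x)^2/(2t)\}\,\mu(dx).$$

Let $\nu_{t,z}$ be the law of $B$ given $U_t=z$, with mean $\eta_t(z)$ and variance $v_t(z)$. Write $\operatorname{mmse}(t)=Ev_t(U_t)$, and let $I(t)$ be the mutual information between $B$ and $U_t$. The following identities are standard [Guo, Wu, Shamai and Verdú (2011)]:

$$\eta_t'=\frac{v_t}{t},\qquad e_t'(z)=\frac{z-\eta_t(z)}t,\qquad I'(t)=-\frac{\operatorname{mmse}(t)}{2t^2},\qquad \operatorname{mmse}'(t)=\frac{Ev_t^2(U_t)}{t^2}.$$

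We take the penalty whose induced rule is $\eta_t$:

$$\rho_t(b)=\sup_z\{e_t(z)-(z-b)^2/(2t)\}.\tag{2.1}$$

This construction is due to Gribonval (2011). Advani and Ganguli (2016) proposed it for regression by matching fixed points of message passing. The function $\rho_t$ is nonnegative and lower semicontinuous, and it is infinite outside the convex hull of the support of $\mu$. The expression in braces is concave in $z$, with derivative $\{b-\eta_t(z)\}/t$. Hence

$$\min_b\{(z-b)^2/(2t)+\rho_t(b)\}=e_t(z),\quad\text{attained only at } b=\eta_t(z).\tag{2.2}$$

At $b=\eta_t(z)$ we have $\rho_t'(b)=(z-b)/t$ and $\rho_t''(b)=1/v_t(z)-1/t$. Thus $\rho_t$ is convex only when the density of $U_t$ is log-concave. Since $Ee_t(U_t)=I(t)+1/2$ and $E\{U_t-\eta_t(U_t)\}^2=t-\operatorname{mmse}(t)$, we also have

$$E\rho_t\{\eta_t(U_t)\}=I(t)+\operatorname{mmse}(t)/(2t).\tag{2.3}$$

Formula (2.1) defines in the same way a penalty $R_t$ for any prior $\Pi$ on $\mathbb R^p$. For $\Pi=\mu^{\otimes p}$ it gives $R_t(b)=\sum_j\rho_t(b_j)$. The penalized criterion is

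$$Q_t(b)=\frac{\|y-Xb\|^2}{2\sigma^2}+R_t(b)+c_t,\qquad c_t=\frac n2\Big\{\log(2\pi t)+\frac{\sigma^2}t-1\Big\}.\tag{2.4}$$

The Gibbs variational inequality gives $\mathrm{KL}(\nu\|\Pi)+\operatorname{tr}\operatorname{cov}(\nu)/(2t)\ge R_t\{m(\nu)\}$. Consequently,

$$Q_t\{m(\nu)\}\le F(\nu)+n\Delta\{t(\nu)/t\},\qquad \Delta(x)=(x-1-\log x)/2.\tag{2.5}$$

For a product prior, equality holds when $\nu=\bigotimes_j\nu_{t,z_j}$.

## 3. Properties of the global optimizers.

3.1. *Regularity conditions.* We use the following conditions.

(A) The entries of $X$ are independent $N(0,1/n)$ variables, and $X$, $\xi$ and $\beta$ are independent. The noise level $\sigma>0$ is fixed and $n/p\to\delta\in(0,\infty)$.

(B) The prior is $\Pi=\mu^{\otimes p}$, where $\mu$ is supported in $[-M,M]$ and is not a point mass.

(C) The function

$$\Psi(t)=\frac{I(t)}\delta+\frac12\log(2\pi t)+\frac{\sigma^2}{2t},\qquad t>0,$$

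has a unique global minimizer $t_*$.

Write $\Psi_*=\min\Psi$. Since $2t^2\Psi'(t)=t-\sigma^2-\operatorname{mmse}(t)/\delta$, every minimizer satisfies

$$t=\sigma^2+\operatorname{mmse}(t)/\delta,\qquad \operatorname{mmse}'(t)\le\delta.\tag{3.1}$$

Condition (C) fails for at most countably many $\sigma$. Indeed, $\Psi_*$ is concave in $\sigma^2$, and each minimizer $t$ supplies the supergradient $1/(2t)$. The condition allows any number of local minima.

Let $f(y\mid X)$ be the conditional density of $y$ given $X$. Under (A) and (B), the replica formula states that

$$-n^{-1}E\log f(y\mid X)\to\Psi_*\tag{3.2}$$

[Barbier, Krzakala, Macris, Miolane and Zdeborová (2019); see also Reeves and Pfister (2019)].

3.2. *A likelihood ratio inequality.* For a penalty $R:\mathbb R^p\to(-\infty,\infty]$, define

$$A_t(R)=(2\pi t)^{-p/2}\int\sup_b\exp\{-\|z-b\|^2/(2t)-R(b)\}\,dz.$$

By (2.1), $A_t(R_t)\le1$. The first result requires neither a linear model nor a product prior.

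THEOREM 1 (Likelihood ratio inequality). *Let $n\ge2$ and let $X$ have independent $N(0,1/n)$ entries. Let $y\in\mathbb R^n$ have an arbitrary conditional density $f(y\mid X)$.*

(i) *Let $R$ be a Borel function that is bounded below and is infinite for $\|b\|>D$. For $s,t>0$, put*

$$Q(b)=\frac{\|y-Xb\|^2}{2s^2}+R(b)+\frac n2\Big\{\log(2\pi t)+\frac{s^2}t-1\Big\}.$$

*Then*

$$E\,\frac{\exp(-\inf_bQ)}{f(y\mid X)}\le\sqrt2\,(1+D/\sqrt t)\,A_t(R).$$

(ii) *For every prior $\Pi$ supported in $\{\|b\|\le D\}$,*

$$E\,\frac{\exp(-\inf_\nu F)}{f(y\mid X)}\le3\Big(1+\frac D\sigma\Big)\Big\{1+\sqrt n\log\Big(1+\frac{D^2}{n\sigma^2}\Big)\Big\}.$$

Suppose that $\sigma$ is fixed and $D$ is polynomial in $n$. By Markov's inequality, with probability at least $1-e^{-x}$,

$$-F(\nu)\le\log f(y\mid X)+O(\log n)+x\qquad\text{for all }\nu.$$

Thus $-F$ is a lower bound on the evidence, up to a logarithmic term, uniformly over its whole domain.

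3.3. *Oracle properties.* The bound is attained to leading order.

THEOREM 2 (Variational formula). *Under conditions* (A) *and* (B), *for every minimizer $t$ of $\Psi$, the three quantities*

$$n^{-1}\inf_\nu F(\nu),\qquad n^{-1}\inf_bQ_t(b),\qquad -n^{-1}\log f(y\mid X)$$

*converge in probability to $\Psi_*$.*

Let $\mathcal B(\varepsilon)$ consist of all $b$ with $Q_{t_*}(b)\le\inf Q_{t_*}+\varepsilon n$, together with the means $m(\nu)$ of all $\nu$ with $F(\nu)\le\inf F+\varepsilon n$.

THEOREM 3 (Oracle property). *Suppose that conditions* (A)–(C) *hold.*

(i) (Bayes optimality)

$$\lim_{\varepsilon\downarrow0}\,\limsup_{n\to\infty}\,E\sup_{b\in\mathcal B(\varepsilon)}p^{-1}\|b-\bar\beta\|^2=0.$$

(ii) (Asymptotic normality) *Let $\hat\beta$ be a global minimizer of $Q_{t_*}$, and put $\hat z=\hat\beta+(t_*/\sigma^2)X^T(y-X\hat\beta)$. Then $\hat\beta_j=\eta_{t_*}(\hat z_j)$. The empirical distribution of the pairs $(\beta_j,\hat z_j-\beta_j)$ converges weakly in probability to $\mu\otimes N(0,t_*)$, and $p^{-1}\|\hat\beta-\beta\|^2\to\operatorname{mmse}(t_*)$ in probability.*

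(iii) (Fixed coefficients) *Part* (ii) *also holds for nonrandom $\beta\in[-M,M]^p$ whose empirical distribution converges weakly to $\mu$.*

The barrier found for convex penalties therefore disappears once convexity is dropped, even if the penalty is required to be separable. The theorem makes no claim about the cost of finding $\hat\beta$. We also do not treat non-Gaussian designs, unbounded priors or generalized linear models.

3.4. *Synchronization.* Let $\beta$ be uniform on $\{-1,1\}^n$, and observe

$$Y=\lambda\beta\beta^T/n+W.$$

Here $W$ is symmetric, with independent centered normal entries of variance $1/n$ above the diagonal and $2/n$ on it. For $m\in[-1,1]^n$, put $q(m)=\|m\|^2/n$ and $K(m)=\sum_jk(m_j)$, where $k(x)=\frac{1+x}2\log(1+x)+\frac{1-x}2\log(1-x)$. Up to sign, scale and an additive constant, the TAP free energy is

$$G(m)=\frac\lambda2m^TYm-K(m)-\frac{n\lambda^2}4\{2q(m)-q(m)^2\}.$$

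THEOREM 4 (Global optimality for synchronization). *For every $\lambda>0$,*

$$\lim_{\varepsilon\downarrow0}\,\limsup_{n\to\infty}\,E\sup_{m:\,G(m)\ge\max G-\varepsilon n}n^{-2}\|mm^T-E(\beta\beta^T\mid Y)\|_F^2=0.$$

## 4. Examples.

4.1. *A sparse prior.* Let $\mu$ put mass $\alpha$ at 1 and mass $1-\alpha$ at 0. For $0\le b\le1$,

$$\rho_t(b)=b\log\frac b\alpha+(1-b)\log\frac{1-b}{1-\alpha}+\frac{b(1-b)}{2t}.$$

This is nonconvex exactly when $t<1/4$. If $\alpha\to0$ with $t\log(1/\alpha)\to\ell\in(0,\infty)$, then $t\rho_t(b)\to(\ell+1/2)b-b^2/2$. The limit has the shape of the hard thresholding penalty studied by Fan and Peng (2004).

4.2. *A regime in which message passing fails.* Let $\mu$ have finite support and entropy $H$. Suppose that $\delta<\operatorname{mmse}(t_0)/t_0$ for some $t_0$. For every $\sigma$, the largest solution of the equation in (3.1) then exceeds $t_0$. This solution governs the error of Bayes approximate message passing from an uninformative start.

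On the other hand, $\Psi(\sigma^2)\le H/\delta+\frac12\log(2\pi e\sigma^2)\to-\infty$ as $\sigma\to0$, which forces $t_*\to0$. By Theorem 3, the limiting error of $\hat\beta$ tends to zero with $\sigma$, while that of message passing does not.

## 5. Proofs of theorems.

We use the following case of the inequality of Gordon (1985). Let $(S_{bu})$ and $(T_{bu})$ be finite centered Gaussian arrays such that

$$ES_{bu}S_{b'u'}\ge ET_{bu}T_{b'u'},\qquad\text{with equality whenever }b=b'.$$

Then, for any constants $a_{bu}$, the variable $\min_b\max_u(S_{bu}+a_{bu})$ is stochastically at least as large as $\min_b\max_u(T_{bu}+a_{bu})$. When $u$ takes a single value, this is Slepian's inequality.

PROOF OF THEOREM 1. The expectation in (i) is at most $E\int\exp(-\inf Q)\,dy$. We may assume that $R$ is finite only on a finite set. The general case follows by monotone convergence along a countable dense subset of the graph of $R$.

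Put $\kappa=(n/t)^{1/2}$, and let $u$ range over the sphere $\|u\|=\kappa$ in $\mathbb R^n$. Let $\gamma\in\mathbb R$, $g\in\mathbb R^p$ and $h\in\mathbb R^n$ be standard normal, independent of each other and of $X$. Define

$$S_{bu}=u^TXb+\gamma\|b\|/\sqrt t,\qquad T_{bu}=g^Tb/\sqrt t+\|b\|\,h^Tu/\sqrt n.$$

The difference of their covariances is

$$n^{-1}(\kappa^2-u^Tu')(\|b\|\|b'\|-b^Tb'),$$

which is nonnegative and vanishes when $b=b'$. Fix $y$, and apply Gordon's inequality with $a_{bu}=-u^Ty+R(b)+\|b\|^2/(2t)$. The passage from finite subsets of the sphere to the whole sphere preserves stochastic order. We obtain

$$\begin{aligned}&E\max_b\exp\Big\{-\kappa\|y-Xb\|-R(b)-\frac{\gamma\|b\|}{\sqrt t}-\frac{\|b\|^2}{2t}\Big\}\\&\qquad\le E\max_b\exp\Big\{-\kappa\Big\|y-\frac{\|b\|h}{\sqrt n}\Big\|-R(b)-\frac{g^Tb}{\sqrt t}-\frac{\|b\|^2}{2t}\Big\}.\end{aligned}\tag{5.1}$$

On the left, move the expectation over $\gamma$ inside the maximum. This can only decrease that side, and it removes the last two terms.

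On the right, the first norm is at least the distance from $y$ to the segment $J$ that joins $0$ to $Dh/\sqrt n$. The remaining factor is independent of $h$. After the substitution $z=-\sqrt t\,g$, its expectation is

$$E\max_b\exp\{-R(b)-g^Tb/\sqrt t-\|b\|^2/(2t)\}=A_t(R).$$

Now integrate over $y$. Let $w_n=\int_{\mathbb R^n}e^{-\|y\|}dy=n!\,\pi^{n/2}/\Gamma(n/2+1)$. Splitting $\mathbb R^n$ into a slab and two half-spaces gives

$$\int e^{-\kappa\operatorname{dist}(y,J)}dy=w_n\kappa^{-n}+|J|\,w_{n-1}\kappa^{-(n-1)}.$$

Stirling's bounds give $w_n\le\sqrt2\,(2\pi n/e)^{n/2}$, and $E|J|\le D$. Therefore

$$E\int\max_be^{-\kappa\|y-Xb\|-R(b)}dy\le\sqrt2\,(2\pi t/e)^{n/2}(1+D/\sqrt t)A_t(R).$$

Part (i) follows from the inequality $\|r\|^2/(2s^2)+ns^2/(2t)\ge\kappa\|r\|$.

For (ii), $F(\nu)<\infty$ implies $\sigma^2\le t(\nu)\le\sigma^2+D^2/n$. Consider the grid $t_i=\sigma^2e^{i/\sqrt n}$, $i\ge0$, within this interval. It has at most $1+\sqrt n\log\{1+D^2/(n\sigma^2)\}$ points. If $t_i$ is the largest grid point not exceeding $t(\nu)$, then $n\Delta\{t(\nu)/t_i\}\le1/2$. By (2.5),

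$$e^{-\inf F}\le e^{1/2}\sum_ie^{-\inf Q_{t_i}}.$$

Apply (i) to each term. $\square$

For later use, (2.3) shows that whenever $t=\sigma^2+\operatorname{mmse}(t)/\delta$,

$$\frac{\sigma^2}{2t}+\frac1\delta E\rho_t\{\eta_t(U_t)\}+\frac{c_t}n=\Psi(t).\tag{5.2}$$

PROOF OF THEOREM 2. By (3.2) and Lemma 6 in the Appendix, $-n^{-1}\log f(y\mid X)\to\Psi_*$ in probability. Theorem 1 with $D=M\sqrt p$ shows that both infima are at least $n\Psi_*-o_p(n)$.

For each $\varepsilon>0$, Lemma 7 provides a vector $z$ such that $b=\eta_t(z)$ satisfies $Q_t(b)\le n(\Psi_*+\varepsilon)$ with probability tending to 1. For $\nu=\bigotimes_j\nu_{t,z_j}$, equality in (2.5) gives $F(\nu)\le Q_t(b)$. $\square$

To prove Theorem 3 we first determine some statistics of the approximate minimizers. For $t>0$, let

$$\mathcal N_t(\varepsilon)=\{b:Q_t(b)\le n(\Psi_*+\varepsilon)\}\subset[-M,M]^p.$$

A statistic $S(b)$ may depend on $X$, $\xi$ and $\beta$. We write $S\simeq s_0$ on $\mathcal N_t$ if, for every $\varepsilon'>0$, there is an $\varepsilon>0$ such that, with probability tending to 1, $|S(b)-s_0|\le\varepsilon'$ for all $b\in\mathcal N_t(\varepsilon)$. The set is allowed to be empty. Put $r=y-Xb$.

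LEMMA 5. *Assume conditions* (A) *and* (B), *and fix $t>0$. On $\mathcal N_t$:*

(a) $\|r\|^2/n\simeq\sigma^4/t$;

(b) $p^{-1}\sum_j\varphi(b_j)\simeq E\varphi\{\eta_t(U_t)\}$ *for every continuous $\varphi$;*

(c) $p^{-1}\beta^T(\beta-b)\simeq\operatorname{mmse}(t_*)$, *provided that* (C) *holds and $t=t_*$.*

PROOF. Suppose that for every small fixed $a$, of either sign, with probability tending to 1,

$$Q_t(b)/n+aS(b)\ge\Psi_*+as_0-\omega(a)\qquad\text{for all }b\in[-M,M]^p,\tag{5.3}$$

where $\omega(a)=o(a)$ is nonrandom. On $\mathcal N_t(a^2)$ this gives $a(S-s_0)\ge-a^2-\omega(a)$. Using both signs of $a$, we obtain $S\simeq s_0$.

In each case we derive (5.3) by applying Theorem 1, (3.2) and Lemma 6 to a perturbed problem. We work on the event that $\|X\|_{\rm op}$ and $\|\xi\|/\sqrt n$ are bounded by a constant, which has probability tending to 1.

For (a), take $s^2=\sigma^2/(1+a)$ in Theorem 1. The criterion divided by $n$ changes by

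$$a\{\|r\|^2/(2n\sigma^2)-\sigma^2/(2t)\}+O(a^2),$$

while its lower bound $\Psi_*$ is unchanged.

For (b), use the penalty $R(b)=\sum_j(\rho_t+a\varphi)(b_j)$. Let $e_t^a(z)$ be the minimum in (2.2) with $\rho_t+a\varphi$ in place of $\rho_t$. Then $|e_t^a-e_t|\le|a|\max_{[-M,M]}|\varphi|$. Since the minimizer in (2.2) is unique, $\{e_t^a(z)-e_t(z)\}/a\to\varphi\{\eta_t(z)\}$. Dominated convergence yields

$$p^{-1}\log A_t(R)=-aE\varphi\{\eta_t(U_t)\}+o(a),$$

and (5.3) follows.

For (c), we keep the criterion and perturb the data. First replace $y$ by $(1+a_1)X\beta+(1+a_2)\sigma\xi$. The limit in (3.2) becomes

$$\min_{t>0}\Big[\frac{I\{t/(1+a_1)^2\}}\delta+\frac12\log(2\pi t)+\frac{(1+a_2)^2\sigma^2}{2t}\Big].$$

By (C), the envelope theorem and (3.1), this equals

$$\Psi_*+a_1(1-\sigma^2/t_*)+a_2\sigma^2/t_*+o(|a_1|+|a_2|).$$

The criterion changes by $a_1r^TX\beta/\sigma^2+a_2r^T\xi/\sigma+O\{n(a_1^2+a_2^2)\}$, uniformly in $b$. Hence

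$$r^TX\beta/n\simeq\sigma^2(1-\sigma^2/t_*),\qquad r^T\xi/n\simeq\sigma^3/t_*.\tag{5.4}$$

Next put $\theta=\beta/\|\beta\|$, taking any fixed unit vector if $\beta=0$, and let $w=\sqrt n\,X\theta$. Given $\beta$, the vectors $w$ and $\xi$ are independent standard normal and are independent of $X(I-\theta\theta^T)$. Define

$$w^a=w\cos a+\xi\sin a,\qquad \xi^a=\xi\cos a-w\sin a,\qquad X^a=X+(w^a-w)\theta^T/\sqrt n.$$

The triple $(X^a,\xi^a,\beta)$ has the same law as $(X,\xi,\beta)$, so the lower bound $\Psi_*$ is unchanged. The new residual is

$$X^a(\beta-b)+\sigma\xi^a=r+a\{\xi\,\theta^T(\beta-b)/\sqrt n-\sigma w\}+O(a^2\sqrt n),$$

with the error measured in Euclidean norm. Thus the inner product of $r/n$ with the vector in braces is $\simeq0$. Multiply by $\|\beta\|/\sqrt n$, which converges in probability to a positive constant. This gives

$$\frac{r^T\xi}n\cdot\frac{\beta^T(\beta-b)}n-\sigma\frac{r^TX\beta}n\simeq0.$$

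By (5.4) and (3.1), $\beta^T(\beta-b)/n\simeq t_*-\sigma^2=\operatorname{mmse}(t_*)/\delta$. $\square$

PROOF OF THEOREM 3. *Step 1: the penalized criterion.* Lemma 5(b) with $\varphi(x)=x^2$ gives $\|b\|^2/p\simeq EB^2-\operatorname{mmse}(t_*)$ on $\mathcal N_{t_*}$. Combining this with Lemma 5(c),

$$p^{-1}\|b-\beta\|^2=p^{-1}\{2\beta^T(\beta-b)+\|b\|^2-\|\beta\|^2\}\simeq\operatorname{mmse}(t_*).$$

Let $\Xi$ be the supremum of $|p^{-1}\|b-\beta\|^2-\operatorname{mmse}(t_*)|$ over $\mathcal N_{t_*}(\varepsilon)$, with the supremum over an empty set taken as zero. It is bounded, so $\lim_{\varepsilon\downarrow0}\limsup_nE\Xi=0$.

The set $\mathcal N_{t_*}(\varepsilon)$ depends only on $(X,y)$. Put $V=E(\|\beta-\bar\beta\|^2\mid X,y)$. Taking conditional expectations shows that every $b$ in the set satisfies

$$p^{-1}\|b-\bar\beta\|^2\le\operatorname{mmse}(t_*)-V/p+E(\Xi\mid X,y).$$

By Theorem 2 the set is nonempty with probability tending to 1. By Lemma 8, $\liminf EV/p\ge\operatorname{mmse}(t_*)$. Therefore

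$$\lim_{\varepsilon\downarrow0}\,\limsup_n\,E\sup_{b\in\mathcal N_{t_*}(\varepsilon)}p^{-1}\|b-\bar\beta\|^2=0.\tag{5.5}$$

*Step 2: the TAP free energy.* Consider the measures $\nu$ with $F(\nu)\le n(\Psi_*+\varepsilon)$, and use $\simeq$ for this family in the same sense. Apply Theorem 1(ii) with $\mu$ replaced in $F$ by the probability measure proportional to $e^{-ax^2}\mu(dx)$. This changes $F(\nu)$ by $a\{\int\|x\|^2d\nu-pEB^2\}+O(pa^2)$. As in (5.3),

$$p^{-1}\int\|x\|^2d\nu\simeq EB^2.\tag{5.6}$$

Fix $t\ne t_*$. We claim that, for some $\varepsilon>0$, with probability tending to 1 no such $\nu$ has $|t(\nu)-t|\le\varepsilon$.

For small $\varepsilon$, (2.5) places the mean of any such $\nu$ in $\mathcal N_t(2\varepsilon)$. By (5.6) and Lemma 5(b), $t(\nu)$ is then arbitrarily close to $\sigma^2+\operatorname{mmse}(t)/\delta$. This proves the claim unless $t=\sigma^2+\operatorname{mmse}(t)/\delta$.

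In the remaining case, $\rho_t$ is an increasing limit of continuous functions on $[-M,M]$, since it is nonnegative and lower semicontinuous. Apply Lemma 5(b) to these functions, and use Lemma 5(a) and (5.2). For any $\varepsilon'>0$ and small enough $\varepsilon$, we get $Q_t\{m(\nu)\}/n\ge\Psi(t)-\varepsilon'$. Since $\Psi(t)>\Psi_*$ by (C), this contradicts $m(\nu)\in\mathcal N_t(2\varepsilon)$, and the claim follows.

The values $t(\nu)$ lie in a fixed compact interval of $(0,\infty)$. A finite covering argument therefore gives $t(\nu)\simeq t_*$. By (2.5) and Theorem 2, for every $\varepsilon'>0$ there is an $\varepsilon>0$ such that $\mathcal B(\varepsilon)\subset\mathcal N_{t_*}(\varepsilon')$ with probability tending to 1. Part (i) follows from (5.5).

*Step 3: parts* (ii) *and* (iii). The derivative of $\rho_{t_*}$ tends to $-\infty$ and $+\infty$ at the left and right ends of its domain. Hence $\hat\beta$ is an interior point, and stationarity gives $\hat\beta_j=\eta_{t_*}(\hat z_j)$.

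For large $l$, the vector $b^l$ of Lemma 7 belongs to $\mathcal N_{t_*}(\varepsilon)$ with probability tending to 1. By (5.5), $p^{-1}\|\hat\beta-b^l\|^2$ is therefore arbitrarily small in probability. It follows that the empirical distribution of $(\beta_j,\hat\beta_j)$ converges to the law of $(B,\eta_{t_*}(U_{t_*}))$. Since $\eta_{t_*}$ has a continuous inverse on its range, (ii) follows.

For (iii), draw $p$ independent values from $\mu$ and arrange them in the same order as the entries of $\beta$. The resulting vector $\beta'$ satisfies $\|\beta-\beta'\|^2=o_p(p)$. Replacing $y$ by $X\beta'+\sigma\xi$ changes $Q_{t_*}$ by $o_p(n)$, uniformly on its domain. Up to a permutation of the columns that is independent of $X$ and $\xi$, the new data satisfy (A) and (B). Hence $\hat\beta$ is an approximate minimizer for the new data, and the preceding paragraph applies. $\square$

PROOF OF THEOREM 4. Let $L_\lambda(Y)$ be the likelihood ratio with respect to the law of $W$, and put

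$$\phi(q)=E\log\cosh(\lambda^2q+\lambda\sqrt q\,Z)-\lambda^2q/2-\lambda^2q^2/4,\qquad 0\le q\le1.$$

The following facts are known [Deshpande, Abbe and Montanari (2017) and Lelarge and Miolane (2019)]. The function $\phi$ has a unique maximizer $q_*<1$, and $n^{-1}E\log L_\lambda\to\phi_*(\lambda)=\phi(q_*)$. Moreover, $\phi_*'(\lambda)=\lambda q_*^2/2$ and

$$n^{-2}E\|\beta\beta^T-E(\beta\beta^T\mid Y)\|_F^2\to1-q_*^2.$$

By Gaussian concentration and the symmetry of the prior, $n^{-1}\log L_\lambda\to\phi_*(\lambda)$ also in probability.

Let $E_0$ denote expectation when $Y=W$. Compare the processes

$$\lambda m^TWm/2+\lambda\gamma\|m\|^2/\sqrt{2n}\qquad\text{and}\qquad\lambda\sqrt{q(m)}\,g^Tm.$$

Their covariances differ by $\lambda^2(m^Tm'-\|m\|\|m'\|)^2/(2n)$. Apply Slepian's inequality and remove $\gamma$ as in (5.1). For every compact $\mathcal M\subset[-1,1]^n$ and every $a$, this gives

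$$E_0\,e^{\max_{\mathcal M}(G-aK)}\le E\exp\max_{\mathcal M}\big\{\lambda\sqrt{q(m)}\,g^Tm-n\lambda^2q(m)/2-(1+a)K(m)\big\}.\tag{5.7}$$

For $c\ge0$, the maximum of $\exp\{cg^Tm-K(m)\}$ is the average of $e^{cg^Tx}$ over $x\in\{-1,1\}^n$. Hence, for $a=0$, the right side of (5.7) is at most

$$E\sup_{0\le u\le\lambda\sqrt n}e^{uZ-u^2/2}=1+\lambda\sqrt{n/(2\pi)}.$$

If the data are generated with signal strength $\lambda'$, then $E(e^{\max G}/L_{\lambda'})=E_0e^{\max G}$. Thus $\max G\le n\phi_*(\lambda')+o_p(n)$, whatever value of $\lambda$ is used in $G$. For $\lambda'=\lambda$, Lemma 7 shows that this bound is attained.

Now use $\simeq$ for the sets $\{m:G(m)\ge n(\phi_*(\lambda)-\varepsilon)\}$, and argue as in (5.3). Perturbing $\lambda$ in the data only, and then in $G$ only, gives respectively

$$(m^T\beta)^2/n^2\simeq q_*^2,\qquad m^TYm/n-\lambda\{2q(m)-q(m)^2\}\simeq0.\tag{5.8}$$

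Fix $q_0\ne q_*$, put $\tau=\lambda^2q_0$, and take $\mathcal M=\{m:|q(m)-q_0|\le\varepsilon\}$. Replacing $q(m)$ by $q_0$ on the right of (5.7) costs at most $\lambda\sqrt\varepsilon\|g\|_1+n\lambda^2\varepsilon/2$ in the exponent. That side is therefore at most $\{A(a)+o(1)\}^n$, where the $o(1)$ term vanishes with $\varepsilon$ and

$$A(a)=e^{-\tau/2}E\exp\max_{|x|\le1}\{\sqrt\tau Zx-(1+a)k(x)\}.$$

We have $\log A(a)=-a\bar k+o(a)$, with

$$\bar k=Ek\{\tanh(\tau+\sqrt\tau Z)\}=\tau-E\log\cosh(\tau+\sqrt\tau Z).$$

Take first $a>0$ and then $\varepsilon$ small. The change of measure shows that every approximate maximizer in $\mathcal M$ has $K(m)/n\ge\bar k-\varepsilon'$, for any prescribed $\varepsilon'>0$. By (5.8), it then satisfies

$$G(m)/n\le\lambda^2(2q_0-q_0^2)/4-\bar k+2\varepsilon'=\phi(q_0)+2\varepsilon'.$$

This is impossible for small $\varepsilon'$, because $\phi(q_0)<\phi(q_*)$. A finite covering gives $q(m)\simeq q_*$. By (5.8), $n^{-2}\|mm^T-\beta\beta^T\|_F^2\simeq1-q_*^2$. The conditional expectation argument of Step 1 above completes the proof. $\square$

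## APPENDIX

LEMMA 6. *Under conditions* (A) *and* (B), $\operatorname{var}\{\log f(y\mid X)\}=O(n)$.

PROOF. Regard $\Lambda=\log f(y\mid X)$ as a function of $\beta$, $\xi$ and $\sqrt nX$. Let $\langle\cdot\rangle$ denote the posterior average over $b$, and let $r=y-Xb$. A posterior draw has the same joint law with $(X,y)$ as $\beta$. Hence $E\langle\|r\|^2\rangle=n\sigma^2$ and $E\langle(X_j^Tr)^2\rangle=\sigma^2$ for each column $X_j$.

The gradients of $\Lambda$ in $\xi$ and $\sqrt nX$ are $-\langle r\rangle/\sigma$ and $-\langle r(\beta-b)^T\rangle/(\sigma^2\sqrt n)$. Their expected squared norms are $O(n)$. By Jensen's inequality, resampling $\beta_j$ decreases $\Lambda$ by at most

$$2M|X_j^T\langle r\rangle|/\sigma^2+2M^2\|X_j\|^2/\sigma^2,$$

which has a bounded second moment. The Efron–Stein and Gaussian Poincaré inequalities give the result. $\square$

The next lemma uses state evolution [Bayati and Montanari (2011) and Berthier, Montanari and Nguyen (2020)]. Its convergence argument is that of Bolthausen (2014). The iterations start from a noisy copy of $\beta$ and serve only as a device in the proof.

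LEMMA 7. (i) *Assume* (A) *and* (B), *and let $t$ minimize $\Psi$. There are random vectors $b^l=\eta_t(z^l)$, $l\ge1$, such that the empirical distribution of $(\beta_j,z_j^l)$ converges in probability to the law of $(B,U_t)$, and*

$$\lim_{l\to\infty}\operatorname*{p\text{-}lim}_{n\to\infty}Q_t(b^l)/n=\Psi_*.$$

(ii) *In the synchronization model, there are vectors $m^l$ with $\lim_l\operatorname{p\text{-}lim}_nG(m^l)/n=\phi(q_*)$.*

PROOF. We use an elementary fact. Let $H$ be a power series on $[0,T]$ with nonnegative coefficients, such that $H(0)>0$, $H(T)=T$ and $H'(T)\le1$. Convexity gives $H(x)\ge x$. Equality at some $x<T$ would force $H$ to be the identity, which is excluded by $H(0)>0$. Hence the iterates of $H$ from 0 increase to $T$.

For (i), write $\eta=\eta_t$, which is Lipschitz. By (3.1), $\omega:=E\eta'(U_t)/\delta=1-\sigma^2/t$. Let $b_j^0=\eta(\beta_j+\sqrt tZ_j)$ with fresh standard normal variables $Z_j$, and let $r^0=y-Xb^0$. Iterate

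$$z^{l+1}=b^l+X^Tr^l,\qquad b^{l+1}=\eta(z^{l+1}),\qquad r^{l+1}=y-Xb^{l+1}+\omega r^l.$$

State evolution states that empirical averages of pseudo-Lipschitz functions of order two of $(\beta_j,z_j^1,\ldots,z_j^l)$ converge in probability to their expectations at $(B,B+W_1,\ldots,B+W_l)$. It also states that $(r^l)^Tr^{l'}/n\to EW_{l+1}W_{l'+1}$. Here $(W_l)_{l\ge0}$ is a centered Gaussian sequence independent of $B$, the variable $W_0\sim N(0,t)$ is independent of the others, and

$$EW_{l+1}W_{l'+1}=\sigma^2+\delta^{-1}E\big[\{\eta(B+W_l)-B\}\{\eta(B+W_{l'})-B\}\big].$$

By (3.1), every $W_l$ has variance $t$. The covariances $x_l=EW_lW_{l+1}$ satisfy $x_0=0$ and $x_{l+1}=H(x_l)$. A Hermite expansion conditional on $B$ shows that $H$ has nonnegative coefficients. Furthermore, $H(0)\ge\sigma^2$, $H(t)=t$ and

$$H'(t)=E\eta'(U_t)^2/\delta=\operatorname{mmse}'(t)/\delta\le1.$$

Thus $x_l\to t$. Since $y-Xb^{l+1}=r^{l+1}-\omega r^l$, the normalized squared residual tends to $(1-\omega)^2t=\sigma^4/t$. By (2.2), $\rho_t\circ\eta$ is pseudo-Lipschitz of order two. The conclusion follows from (5.2).

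For (ii), take $m^l=0$ if $q_*=0$. Otherwise put $\tau=\lambda^2q_*$. The first- and second-order conditions at $q_*$ are

$$q_*=E\tanh(\tau+\sqrt\tau Z)=E\tanh^2(\tau+\sqrt\tau Z),\qquad \lambda^2E\operatorname{sech}^4(\tau+\sqrt\tau Z)\le1.$$

Start from $h_j^0=\tau\beta_j+\sqrt\tau Z_j$ and $m^{-1}=0$, and iterate

$$m^l=\tanh h^l,\qquad h^{l+1}=\lambda Ym^l-\lambda^2(1-q_*)m^{l-1}.$$

State evolution now describes $(\beta_jh_j^l)_{l\ge0}$ by $(\tau+W_l)_{l\ge0}$. Here $W_0\sim N(0,\tau)$ is independent of the others, and

$$EW_{l+1}W_{l'+1}=\lambda^2E\{\tanh(\tau+W_l)\tanh(\tau+W_{l'})\}.$$

All the variances equal $\tau$, and the elementary fact gives $EW_lW_{l+1}\to\tau$. Consequently, in the iterated limit,

$$q(m^l)\to q_*,\qquad \lambda(m^l)^TYm^l/n\to\tau+\lambda^2(1-q_*)q_*,\qquad K(m^l)/n\to\tau-E\log\cosh(\tau+\sqrt\tau Z).$$

Substitution into $G$ gives $\phi(q_*)$. $\square$

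LEMMA 8. *Under conditions* (A)–(C), $\liminf p^{-1}E\|\beta-\bar\beta\|^2\ge\operatorname{mmse}(t_*)$.

PROOF. This is known, and we include a short derivation from (3.2). For $a>0$, append $\lceil an\rceil$ independent observations whose covariates have variance $1/n$. Each can be predicted from the original sample with mean squared error $\sigma^2+E\|\beta-\bar\beta\|^2/n$. The entropy of the responses given the design therefore increases by at most

$$\tfrac12\lceil an\rceil\log\{2\pi e(\sigma^2+E\|\beta-\bar\beta\|^2/n)\}.$$

Apply (3.2) to the enlarged sample after rescaling the signal. The scale factor converges, which suffices because the entropy is monotone in it. The enlarged entropy divided by $n$ tends to

$$\min_{t>0}\Big[\frac{I\{t/(1+a)\}}\delta+\frac{1+a}2\Big\{\log(2\pi t)+\frac{\sigma^2}t\Big\}\Big].$$

By (C) and (3.1), this equals $\Psi_*+(a/2)\log(2\pi et_*)+o(a)$. Letting $a\downarrow0$ gives $t_*\le\sigma^2+\liminf E\|\beta-\bar\beta\|^2/n$, which is the assertion. $\square$
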